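\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wx}{\mathbf{x}}

\title{The optimal discrepancy of tight Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Glock and Sgueglia proved that an $r$-edge-coloured $n$-vertex $k$-uniform hypergraph with $k\ge3$ and minimum $(k-1)$-degree at least $(1/2+\eps)n$ has a tight Hamilton cycle with $(1+\mu)n/r$ edges of one colour, for some $\mu>0$. We study the optimal value of $\mu$. For two colours, we determine it for every $\eps$ when $k=3$, $k$ is even or $k\ge300$, and for $\eps\ge1/(2k)$ in the finitely many other uniformities. We also determine it for every $k$ when the number of colours is large. Finally, we show that $\mu$ can be taken to be an absolute constant unless $(k,r)$ is $(3,2)$ or $(4,2)$. In these two cases the optimal values for small $\eps$ are $6\eps$ and $4\eps$.
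\end{abstract}

\section{Introduction}

Discrepancy theory asks how evenly a set can be coloured with respect to a given family of its subsets. When the set consists of the edges of a graph or hypergraph and the family consists of spanning subgraphs, there are two basic questions. Which degree conditions force a member of the family in which some colour is over-represented? And how large must this over-representation be?

For Hamilton cycles in $r$-edge-coloured graphs, both questions have been answered. The minimum degree threshold is $(\frac12+\frac1{2r})n$, see~\cite{BCJP,FHLT,GKM}. Behague, Chakraborti and Le\'on~\cite{BCL} showed that, for minimum degree $\alpha n$ above this threshold, the proportion of edges of one colour that can be guaranteed is asymptotically $\min\{2\alpha-1,\frac{2\alpha}r,\frac2{r+1}\}$.

We consider $k$-uniform hypergraphs (\emph{$k$-graphs}) with $k\ge3$. Write $\delta(G)$ for the least number of edges of $G$ containing a set of $k-1$ vertices. A \emph{tight Hamilton cycle} is a cyclic order of the vertices in which any $k$ consecutive vertices form an edge. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} proved that $\delta(G)\ge(1/2+\eps)n$ forces such a cycle. Gishboliner, Glock and Sgueglia~\cite{GGS} proved that, in any $r$-edge-colouring, it forces one with $(1+\mu)n/r$ edges of the same colour, for some $\mu=\mu(k,r,\eps)>0$. Subsequent work has mainly concerned the thresholds for other degree conditions, for perfect matchings~\cite{BTZ,HLM,LMX} and for Hamilton cycles~\cite{BCHM,DTY,Sun}. On the size of $\mu$, the best result we know of is due to Sun~\cite{Sun}, who obtained a bound linear in $\eps$ as part of a theorem on Hamilton $\ell$-cycles. Sharp bounds are known for complete and almost complete $k$-graphs, where the Alon--Frankl--Lov\'asz theorem~\cite{AFL} and its defect version~\cite{GGMS} give monochromatic matchings covering a proportion $\frac{k}{k+r-1}-o(1)$ of the vertices.

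This paper addresses the second question for tight Hamilton cycles. For $\alpha\in(1/2,1)$, let $f_{k,r}(\alpha)$ be the supremum of all $\beta$ with the following property: for all large $n$, every $r$-edge-coloured $n$-vertex $k$-graph $G$ with $\delta(G)\ge\alpha n$ has a tight Hamilton cycle with at least $\beta n$ edges of one colour. The optimal $\mu$ is thus $rf_{k,r}(1/2+\eps)-1$. Define
\[
F_k(\alpha):=\min\left\{\frac{k\alpha-1}{\lfloor k/2\rfloor},\ \ G_k(\alpha),\ \ \max\Big\{\frac{k-1}{k},\frac{k\alpha-1}{k-1}\Big\},\ \ \frac{k}{k+1}\right\},
\]
where $G_k(\alpha):=\infty$ for even $k$, and
\[
G_k(\alpha):=\max\left\{\frac{2(k+k\alpha-1)}{3(k+1)},\ \frac{2k\alpha-1}{k+1}\right\}\quad\text{for odd }k.
\]

\begin{theorem}\label{thm:two}
If $k=3$, $k\ge4$ is even or $k\ge300$, then $f_{k,2}(\alpha)=F_k(\alpha)$ for all $\alpha\in(1/2,1)$. For the remaining odd $k\ge5$, the same holds for $\alpha\ge\frac12+\frac1{2k}$, and $2\alpha-\frac2k\le f_{k,2}(\alpha)\le F_k(\alpha)$ for smaller $\alpha$.
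\end{theorem}

For example, $f_{3,2}$ consists of six linear pieces:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\alpha&(\frac12,\frac8{15}]&[\frac8{15},\frac7{12}]&[\frac7{12},\frac{11}{18}]&[\frac{11}{18},\frac79]&[\frac79,\frac56]&[\frac56,1)\\\hline
f_{3,2}(\alpha)&3\alpha-1&\frac{3\alpha+2}6&\frac{6\alpha-1}4&\frac23&\frac{3\alpha-1}2&\frac34
\end{array}
\]
Our second theorem allows any number of colours.

\begin{theorem}\label{thm:many}
Let $k\ge3$, $r\ge2$ and $\alpha\in(1/2,1)$. Then $f_{k,r}(\alpha)\ge\frac{k-2}{k+2r-3}$. If $r\ge3(k-1)\frac{\alpha}{1-\alpha}$, then $f_{k,r}(\alpha)=\frac{k\alpha}{r}$.
\end{theorem}

The first bound should be compared with the upper bound $\frac k{k+r-1}$, which the extremal colouring in~\cite{AFL} gives even for complete $k$-graphs. The second statement determines the optimal $\mu$ for all small $\eps$ as soon as $r\ge3k-2$. We can also say exactly when $\mu$ has to depend on $\eps$.

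\begin{cor}\label{cor:mu}
There is an absolute constant $\mu_0>0$ such that $f_{k,r}(\alpha)\ge(1+\mu_0)/r$ for all $\alpha\in(1/2,1)$, $k\ge3$ and $r\ge2$ with $(k,r)\notin\{(3,2),(4,2)\}$. For $(k,r)=(3,2)$ and $\eps\le1/30$ the optimal $\mu$ is $6\eps$, and for $(k,r)=(4,2)$ and $\eps\le1/8$ it is $4\eps$.
\end{cor}

If $k\mid n$, a tight Hamilton cycle is a union of $k$ perfect matchings, and our constructions restrict perfect matchings in the same way as cycles. So all three results also hold for the proportion of edges of one colour in a perfect matching.

\medskip
\textbf{Organization of the paper.} Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} collects tools and introduces barriers. Section~\ref{sec:key} proves the key lemma on barriers for two colours, and Section~\ref{sec:many} treats more colours. Section~\ref{sec:transfer} connects barriers with Hamilton cycles. The main results are deduced in Section~\ref{sec:main}, and Section~\ref{sec:remarks} lists open problems.

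\medskip
\textbf{Notation.} Throughout, $k\ge3$ and
\[
K:=k-1,\qquad a:=k\alpha,\qquad b:=1-\beta.
\]
For $y\in\RR^r$, let $|y|$ be the sum of its coordinates. Inequalities between vectors, strict or not, hold in every coordinate. We write $\one$ for the all-one vector, $1_S$ for the indicator function of $S$, and $z^+:=\max\{z,0\}$. Tuples may have repeated entries. Constants in a hierarchy written with $\ll$ are chosen from right to left.

\section{Proof overview}\label{sec:overview}

Above degree $n/2$, the best tight Hamilton cycle for a colour is essentially as good as the best perfect fractional matching. By linear programming duality, a colour has no good fractional matching only if some vertex weights certify this. Recording one weight for each colour turns the vertices into points of $\RR^r$. The degree condition then says that certain boxes, determined by sums of $k-1$ points, contain few points. We call such a configuration a \emph{barrier}, and our task is to show that barriers with too small a mean do not exist.

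We first scale the coordinates so that the best box in the convex relaxation is a cube. For two colours, this gives two actual boxes, and a point outside both must be far from the origin. The resulting inequality settles all even $k$. For many colours, we pass from the cube to an actual box by iterated rounding.

For odd $k$ there is a parity obstruction: nearly half of the points are typically used for each colour, but an edge cannot be split into two equal halves. To exploit this, we also use the optimal fractional matchings. Complementary slackness tells us the exact weight of their edges, and we count how many points of large weight these edges can contain.

The use of duality for Dirac-type matching problems follows~\cite{AFHRRS}, and passing to random subgraphs of bounded order is a standard device, see e.g.~\cite{FK}. The scaling comes from Nash's bargaining solution~\cite{Nash}, and the rounding is a variant of arguments in~\cite{BF,KLR}. We close the cycle by absorption, as in~\cite{RRS,GGS}.

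\section{Preliminaries}\label{sec:prelim}

\subsection{Dirac hypergraphs and regularity}

A \emph{perfect fractional matching} assigns non-negative weights to the edges so that the edges at each vertex have total weight $1$.

\begin{lemma}[\cite{RRS}]\label{lem:RRS}
Let $1/n\ll\xi\ll\mu\ll\eps\ll1/k$, and let $G$ be an $n$-vertex $k$-graph with $\delta(G)\ge(1/2+\eps)n$.
\begin{enumerate}[label=\rm(\roman*),nosep]
\item $G$ has a tight Hamilton cycle, and hence a perfect fractional matching.
\item Any two disjoint ordered $(k-1)$-sets are the ends of a tight path on at most $2k/\eps^2$ vertices.
\item There is a tight path $P_0$ on at most $\mu n$ vertices such that, for every set $Z$ of at most $\xi n$ other vertices, some tight path on $V(P_0)\cup Z$ has the same ends as $P_0$.
\end{enumerate}
\end{lemma}

We also use the weak regularity lemma in its standard multicolour form, and a theorem of Erd\H{o}s.

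\begin{lemma}[see~\cite{Chung}]\label{lem:reg}
Let $1/n\ll1/t_0\ll\eta,1/k,1/r$. The vertices of any $r$-edge-coloured $n$-vertex $k$-graph can be partitioned into $t$ parts whose sizes differ by at most one, with $1/\eta\le t\le t_0$, so that all but $\eta t^k$ of the $k$-sets of parts are \emph{regular}. This means that the density of each colour across the $k$ parts changes by at most $\eta$ on passing to subsets containing at least an $\eta$-fraction of each part.
\end{lemma}

\begin{lemma}[\cite{Erdos}]\label{lem:erdos}
If $1/n\ll d,1/k,1/L$, then every $n$-vertex $k$-graph with at least $dn^k$ edges contains a complete $k$-partite $k$-graph with parts of size $L$.
\end{lemma}

\subsection{Barriers}

Let $U:=\{z\in\RR^r_{\ge0}:\max_cz_c\ge1\}$. An \emph{$(\alpha,\beta)$-weighting} is a compactly supported probability measure $\nu$ on $\RR^r$ such that $k\int y_c\,d\nu\le\beta$ for every $c$, and $\nu(\{y:s+y\in U\})\ge\alpha$ whenever $s$ is a sum of $K$ points of the support.

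We mostly work with a relaxation of this notion. Let $\alpha>1/2$ and $0<\beta<1$. Consider a measure $m$ of total mass $k$ with finite support $X\subseteq\RR^r_{\ge0}$, and vectors $0\le\theta<T$. A set is \emph{light} if its mass is at most $k-a$, and \emph{heavy} otherwise. The \emph{gap} of a $K$-tuple of points of $X$ with sum $s$ is $\sigma=T-s$, and the \emph{box} of $\sigma$ is $\{y:y<\sigma\}$. We call $(m,T,\theta)$ an \emph{$(\alpha,\beta)$-barrier} if
\begin{enumerate}[label=(B\arabic*),nosep]
\item the box of every gap is light;
\item $\{y:y_c<\theta_c\}$ is light for every $c$;
\item $\int y_c\le\beta T_c+b\theta_c$ for every $c$.
\end{enumerate}
Here and below, integrals without a specified measure are taken with respect to $m$. A barrier remains one if we rescale each coordinate by a positive factor, decrease $\alpha$ or increase $\beta$.

\begin{lemma}\label{lem:convert}
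If there is a finitely supported $(\alpha,\beta)$-weighting with $\alpha>1/2$ and $0<\beta<1$, then there is an $(\alpha,\beta)$-barrier.
\end{lemma}
\begin{proof}
Let $-\theta_c/k$ be the minimum of $y_c$ on the support of $\nu$, and let $T_c:=1+\theta_c\ge1-\beta>0$. Let $m$ be the translate of $k\nu$ by $\theta/k$. Then (B1) and (B3) are immediate. For (B2), let $s$ be the sum of $K$ copies of a point minimising $y_c$. Finally, replace each negative $\theta_c$ by $0$.
\end{proof}

\begin{lemma}\label{lem:zero}
If there is an $(\alpha,\beta)$-barrier and $\beta<(a-1)/K$, then there is one with $\theta=0$.
\end{lemma}
\begin{proof}
Replace each $y_c$ by $y_c':=(y_c-\theta_c)^+$, and $T$ by $T':=T-k\theta$. By (B2) and (B3),
\[
\int y'_c\le\int y_c-a\theta_c\le\beta T'_c-(a-1-K\beta)\theta_c.
\]
This gives $T'>0$ and (B3). If the new sum of a $k$-tuple is less than $T'$, then its old sum is less than $T$, so (B1) persists.
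\end{proof}

\begin{lemma}\label{lem:scale}
Every barrier can be rescaled so that, with $u:=\min_{y\in X}|y|$, the vector $T-\one$ is $K$ times a convex combination of points $y\in X$ with $|y|=u$. In particular, $|T|=r+Ku$.
\end{lemma}
\begin{proof}
The compact convex set $\Sigma:=T-K\operatorname{conv}(X)$ contains a positive vector, by (B3). Choose a positive $\sigma\in\Sigma$ maximising $\prod_c\sigma_c$, and rescale so that $\sigma=\one$. By first-order optimality, $\one$ maximises $|\sigma|$ on $\Sigma$, which is the assertion.
\end{proof}

A \emph{decomposition} of $m$ is a probability distribution on $k$-tuples in which the expected number of occurrences of each point $y$ is $m(y)$. A barrier is \emph{tight} if, for each $c$, there is a decomposition of the following form. With probability $\beta$, the $c$-th coordinates of the tuple sum to exactly $T_c$; such tuples are called \emph{$c$-tuples}. With probability $b$, the tuple has $K$ points with $y_c=0$ and one with $y_c=\theta_c$.

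\begin{lemma}\label{lem:tight}
If there is an $(\alpha,\beta)$-barrier, then there is a tight one.
\end{lemma}
\begin{proof}
We treat the coordinates in turn. The step for $c$ only splits points and alters their $c$-th coordinates, so it preserves what has been achieved for the others.

Let $\mathcal R$ be the set of $k$-tuples whose $c$-th coordinates sum to at least $T_c$, and let $S:=\{y:y_c\ge\theta_c\}$. Maximise the probability of $\mathcal R$ over decompositions in which every tuple lies in $\mathcal R$ or meets $S$. Such decompositions exist because $m(S)\ge a\ge1$, and the maximum is at most $\beta$ by (B3). Now move a fraction $p$ of the mass of each point to the point obtained by raising $y_c$ to $\max\{y_c,T_c\}$. This preserves (B1) and (B2). The maximum is the value of a feasible linear program whose right-hand side is affine in $p$, so it is continuous in $p$. It equals $1$ for $p=1$, so we can choose $p$ to make it $\beta$.

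By duality, there is $w\colon X\to\RR$ with $\int w=\beta$, whose sum is at least $1$ on tuples in $\mathcal R$ and at least $0$ on tuples meeting $S$. Put $\theta'_c:=-k\min w$ and $T'_c:=1+\theta_c'$, and replace $y_c$ by $y'_c:=w(y)-\min w$. Tuples in $\mathcal R$ have new sum at least $T'_c$, so (B1) persists. Adding $K$ minimisers of $w$ to a point of $S$ shows that $y'_c\ge\theta'_c$ on $S$, which gives (B2). Also $\int y_c'=\beta+\theta'_c=\beta T'_c+b\theta'_c$.

By complementary slackness, in an optimal decomposition the tuples in $\mathcal R$ have new sum $T_c'$, and the others have new sum $\theta'_c$. As $b>0$, this gives $\theta_c'\ge0$. The latter tuples meet $S$, so they have the required form.
\end{proof}

\section{Key lemma}\label{sec:key}

In this section $r=2$. We call $1$-tuples \emph{red} and $2$-tuples \emph{blue}, and refer to $y_2$ as the \emph{height} of $y$.

\begin{lemma}[Key lemma]\label{lem:key}
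Suppose that an $(\alpha,\beta)$-barrier exists. Then $\beta\ge F_k(\alpha)$ if $k=3$, $k$ is even, $k\ge300$ or $\alpha\ge\frac12+\frac1{2k}$. Moreover, $\beta\ge\min\{2\alpha-\frac2k,1-\frac1k\}$ for every $k\ge4$.
\end{lemma}

Put
\[
x:=2a-k,\qquad\Delta:=kb-1.
\]
Two light sets leave mass at least $x$ uncovered. The condition $\alpha\ge\frac12+\frac1{2k}$ says that $x\ge1$, and for $x\le1$ we have $F_k(\alpha)\le1-1/k$. For odd $k$, write $k=2h+1$ and $D:=a-\beta(h+1)$.

\subsection{The basic inequality}\label{sec:basic}

Assume here that $a\ge2$, which holds if $k\ge4$ or $x\ge1$. Apply Lemma~\ref{lem:scale}. If $u=0$, then $T=(1,1)$ is a gap, and (B1) and (B3) give $a\le\int|y|<2$. So $u>0$, and we multiply both coordinates by $1/u$ to get $\min_X|y|=1$.

Among the points with $|y|=1$, let $P$ have the largest first coordinate and $Q$ the smallest. By Lemma~\ref{lem:scale}, a vector with equal coordinates lies on the segment from $T-KP$ to $T-KQ$. Hence there is $1\le i\le K$ such that the gaps
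\[
\sigma^-:=T-iP-(K-i)Q\qquad\text{and}\qquad\sigma^+:=\sigma^-+P-Q
\]
satisfy $\sigma_1^-\le\sigma_2^-$ and $\sigma^+_2\le\sigma^+_1$. Exchanging the colours exchanges the roles of $\sigma^-$ and $\sigma^+$, and replaces $i$ by $k-i$.

Let $\rho\ge1$ be least such that $\{y:|y|\le\rho\}$ is heavy. Then $\theta_1,\theta_2\le\rho$, and
\begin{equation}\label{eq:rho}
\min\{\sigma_1,\sigma_2\}\le\rho\quad\text{for every gap }\sigma.
\end{equation}
Define
\[
g:=|T|-K-2\rho,\qquad t:=|\theta|+1-2\rho,\qquad e(y):=(|y|-\rho)^+.
\]
As $|\sigma^\pm|=2\rho+g$ and $P_1-Q_1\le1$, we have
\begin{equation}\label{eq:sigma}
\sigma_2^-,\sigma_1^+\ge\rho+g\qquad\text{and}\qquad2\rho+g-1\le\sigma_1^-+\sigma_2^+\le2\rho.
\end{equation}
In particular $g\le1$. Also $t\le1$ and $\theta_1,\theta_2\ge|\theta|-\rho\ge t$. By~\eqref{eq:sigma}, a point outside the boxes of both $\sigma^-$ and $\sigma^+$ has $e(y)\ge g$. A point $y\ge\theta$ has $e(y)\ge t$. Each of these two kinds of points has mass at least $x$, so
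\begin{equation}\label{eq:excess}
\int e\ge x\max\{g,t,0\}.
\end{equation}
Adding the two inequalities in (B3) gives
\begin{equation}\label{eq:S0}
\Delta+\int(|y|-1)\le\beta g+bt+2(\rho-1).
\end{equation}
The points with $|y|\ge\rho$ have mass at least $a$, and therefore
\begin{equation}\label{eq:S}
\Delta+(a-2)(\rho-1)+\int e\le\beta g+bt.
\end{equation}

From~\eqref{eq:excess} and~\eqref{eq:S} we obtain $\Delta\le(1-x)^+$, that is, $\beta\ge\min\{2\alpha-\frac2k,1-\frac1k\}$. This proves the last part of Lemma~\ref{lem:key}, and also the case of even $k$ with $x\le1$.

Now let $x\ge1$, so that $\beta\ge1-1/k$. If $\beta\ge(a-1)/K$, then $\beta\ge F_k(\alpha)$. Otherwise we may assume $\theta=0$ by Lemma~\ref{lem:zero}. Then $t\le-1$, so~\eqref{eq:excess} and~\eqref{eq:S} give $\Delta\le-b$, that is, $\beta\ge k/(k+1)$. It remains to consider odd $k$ with $x<1$.

\subsection{Uniformity three}

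Let $k=3$, $x<1$ and $\beta<F_3(\alpha)$. Then $\beta<2/3$ and $\beta<a-1$, or equivalently
\[
2b>\beta\qquad\text{and}\qquad D=a-2\beta>b.
\]
We will obtain a contradiction by showing that $\beta\ge G_3(\alpha)$.

Take a tight barrier, scaled so that $T=(2,2)$. If $\theta_c>2/3$, then a $c$-tuple has at most two points with $y_c\ge\theta_c$, giving $a\le2\beta+b$. So $\theta_c\le2/3$. Points with $y_c>2/3$ therefore occur only in $c$-tuples, and
\begin{equation}\label{eq:tails}
m(y_c>2/3)\le2\beta,\qquad m(y_c>1)\le\beta.
\end{equation}
Let $A=(p,0)$ and $B=(0,\ell)$ be the points of $X$ on the two axes that are nearest to the origin. Each axis has mass at least $2b>\beta$, so $p,\ell\le1$. If $p,\ell<1$, then (B1) for the pair $A,B$ gives $a\le2\beta$, which is false. So we may assume that $p=1$.

Call $y$ \emph{big} if $y_1\ge1$, and \emph{small} otherwise. Let $Z$ be a small point of least height $\lambda$. As $p=1$, we have $0<\lambda\le\ell$.

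\begin{claim}\label{cl:weight}
Either $\ell\le2/3$ or $\lambda\le2-2\ell$.
\end{claim}
\begin{proof}
Suppose not. Give a point weight $1$ if $y_2\ge\ell$, weight $1/2$ if $\lambda\le y_2<\ell$, and weight $0$ otherwise. If a blue triple has two points of weight $1$, then its third point has height at most $2-2\ell<\lambda$. So blue triples have weight at most $2$. Since $\theta_2<\ell$, the decomposition for blue shows that the total weight is at most $2\beta+b/2$.

A red triple contains two small points or a point with $y_1=0$, so it has weight at least $1$. Since $\theta_1<1$, the decomposition for red shows that the total weight is at least $\beta+2b+b/2$. Hence $2b\le\beta$, a contradiction.
\end{proof}

It follows that $\ell<1$ and $z:=2-\ell-\lambda\ge2/3$, with equality only if $\ell=\lambda=2/3$. Let $w:=m(y_1>1)$. A red triple containing a point with $y_1>1$ has no other big point, so the big points have mass at most $2\beta-w$. Applying (B1) to the pairs $A,B$ and $Z,B$ gives
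\begin{equation}\label{eq:three}
m(y_2\ge2-\ell)\ge D+w\qquad\text{and}\qquad m(y_2\ge z)\ge a-w.
\end{equation}
If $z>2/3$, then~\eqref{eq:tails} and~\eqref{eq:three} yield first $w\ge D$ and then $2b<2D\le\beta$, a contradiction.

So $\ell=\lambda=z=2/3$. Let $H:=m(y_2\ge2/3)$. A blue triple has at most one point of height at least $4/3$, and if it has one, then at most two of its points contribute to $H$. Thus $H\le3\beta+b-(D+w)$. On the other hand, $H\ge3-2\beta$ because all small points contribute, and $H\ge a-w$ by~\eqref{eq:three}. These inequalities give $6\beta\ge a+2$ and $4\beta\ge2a-1$. Hence $\beta\ge G_3(\alpha)$, as required.

\subsection{Large odd uniformity with \texorpdfstring{$x\le1/2$}{x <= 1/2}}

Let $k\ge300$ be odd, $x\le1/2$ and $\beta<F_k(\alpha)$. In this range $G_k(\alpha)$ equals its first term, so the inequality $\beta<G_k(\alpha)$ is equivalent to $\Delta>\beta-D$. At $\beta=G_k(\alpha)$ we have $D=\frac{1+x}3$ and $b=\frac{5-x}{3(k+1)}$. Increasing $\beta$ towards this value, we may assume that
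\begin{equation}\label{eq:range2}
b\le\frac2k,\qquad D>\frac13,\qquad\Delta>\beta-D\ge\frac{2-x}3-\frac3k.
\end{equation}
Take a tight barrier, scaled as in Section~\ref{sec:basic}. We argue for red; the same applies to blue.

Let $B=(0,\ell)$ be the lowest point with $y_1=0$, and let $\tau:=T_1/(h+1)$. Call $y$ \emph{big} if $y_1\ge\tau$. We have $\theta_1<\tau$, since otherwise (B2) would give $a\le\beta(h+1)+b$. So big points occur only in red tuples, and their mass is at most $\beta(h+1)<a$.

For $v\ge\tau$, we can therefore define $\kappa(v)$ as the least $\kappa\ge\ell$ such that $\{y:y_1<v,\ y_2\le\kappa\}$ is heavy. Then $\theta_2\le\kappa(v)$, and every gap with $\sigma_1\ge v$ has $\sigma_2\le\kappa(v)$. Moreover,
\begin{equation}\label{eq:kappa}
m(y_2\ge\kappa(v))\ge a-m(y_1\ge v)\quad\text{if }\kappa(v)>\ell.
\end{equation}

\begin{claim}\label{cl:low}
$\kappa(\tau)<(1+1/h)\ell$.
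\end{claim}
\begin{proof}
Write $\kappa(2\tau-\theta_1)=\ell+\xi$ and $\kappa(\tau)=\ell+\xi+\gamma$, where $\xi,\gamma\ge0$. Let $B'$ be a lowest point with $y_1\le\theta_1$, and let $\ell'\le\ell$ be its height. For a red tuple $R$, let $w_R$ be its probability and put
\[
\Gamma(R):=T_2-\ell-\sum_{y\in R}\min\{y_2,\ell\}.
\]
We integrate $\min\{y_2,\ell\}=y_2-(y_2-\ell)^+$ using the decomposition for red. Since $Kb-\beta=\Delta$ and $\theta_2\le\ell+\xi$, (B3) gives
\begin{equation}\label{eq:Gamma}
\sum_Rw_R\Gamma(R)\ge\Delta\ell+\int(y_2-\ell)^+-b(\xi+\ell-\ell').
\end{equation}

To bound $\Gamma(R)$, we form a $K$-tuple from $R$ in one of the following three ways. In each case we also replace every remaining point higher than $\ell$ by $B$, and then compare the gap with $\kappa$.
\begin{itemize}[nosep]
\item If $R$ has a big point, delete it. This gives $\Gamma(R)\le\xi+\gamma$.
\item If $R$ has $h+1$ big points, delete two of them and add $B'$. This gives $\Gamma(R)\le\xi+\ell'$.
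\item For any $R$, delete the two points with the largest first coordinates and add $B$. These coordinates sum to at least $2T_1/k\ge\tau$, so $\Gamma(R)\le\xi+\gamma+\ell$.
\end{itemize}
Let $w_2$, $w_1$ and $w_0$ be the total probabilities of the red tuples with $h+1$ big points, with between $1$ and $h$ big points, and with none. Then
\[
\sum_Rw_R\Gamma(R)\le\beta\xi+w_2\min\{\gamma,\ell'\}+w_1\gamma+w_0(\gamma+\ell).
\]
Also $m(y_1\ge\tau)\le(h+1)w_2+hw_1$ and $m(y_1>\tau)\le h(\beta-w_0)$. So~\eqref{eq:kappa} gives
\[
\int(y_2-\ell)^+\ge\gamma\big(D+w_1+(h+1)w_0\big)+\xi\big(D+\beta+hw_0\big).
\]
Substituting both estimates in~\eqref{eq:Gamma} and using $D>b$, we obtain
\[
\Delta\ell\le(\beta-D)\ell'+b(\ell-\ell')+w_0\big(\ell-h(\xi+\gamma)\big).
\]
Since $b\le\beta-D<\Delta$, the last term must be positive, which proves the claim.
\end{proof}

\begin{claim}\label{cl:tuple}
There is a $K$-tuple which has $h$ points of height at most $0.41$ and whose gap satisfies $|\sigma|\ge2.6$ and $\sigma_2\le\rho$.
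\end{claim}
\begin{proof}
By~\eqref{eq:S}, we have $\rho-1\le1/(a-2)<0.007$. Choose a red tuple $R$ minimising $E_R:=\sum_{y\in R}(|y|-1)$, and put $E:=E_R+\ell-1$ and $\gamma:=(g-E)^+$.

Let $J$ be the set of points outside the boxes of $\sigma^-$ and $\sigma^+$. The function $|y|-1-\gamma1_J(y)$ is non-negative, and if $\gamma>0$, it is at least $E$ on $J$. So its sum on any red tuple is at least $E_R$, and its value at any point with $y_1=0$ is at least $\ell-1$. Since $Kb\ge\beta$ and $m(J)\ge x$, it follows that $\int(|y|-1)\ge x\gamma+\beta E$. Now~\eqref{eq:S0} and~\eqref{eq:range2} give
\[
\beta(g-E)-x\gamma\ge\frac{2-x}3-0.031.
\]
Hence $g-E=\gamma\ge2/3-0.062>0.6$. In particular $\ell\le1.4$, so $\kappa(\tau)<1.5$ by Claim~\ref{cl:low}.

List the points $y^1,\dots,y^k$ of $R$ by decreasing first coordinate, and let $2\le j\le h+2$. Then $T_1\le(h+1)y^1_1+hy^j_1$, so $y^1_1+y^j_1\ge\tau$. Deleting $y^1$ and $y^j$ from $R$ and adding $B$ gives a $K$-tuple with gap
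\[
\sigma=y^1+y^j+\big(0,\ 2(\rho-1)+g-E\big).
\]
Thus $|\sigma|\ge2.6$ and $\sigma_1\ge\tau$, so $\sigma_2<1.5$ and $\sigma_1>1.1$. By~\eqref{eq:rho} we get $\sigma_2\le\rho$, and hence $y_2^j\le\rho-0.6\le0.41$. The tuple obtained for $j=2$ contains $y^3,\dots,y^{h+2}$, so it is as required.
\end{proof}

Let $S$ be the tuple from Claim~\ref{cl:tuple}. Let $S'$ be its counterpart for blue, which has $h$ points with first coordinate at most $0.41$. As $K=2h$, we can pair each point $y'$ of $S'$ with a point $y$ of $S$ so that every pair has $y_1'\le0.41$ or $y_2\le0.41$.

Transform $S'$ into $S$ by exchanging one pair at a time, starting with the pairs for which $|y|\le|y'|$. All gaps along the way satisfy $|\sigma|\ge2.6$, so each has exactly one coordinate that is at most $\rho$. This is the first coordinate for $S'$ and the second for $S$. At an exchange where it switches from the first to the second, the gap changes by $y'-y$, and so $y_1',y_2\ge2.6-2\rho>0.41$. This contradiction completes the case $x\le1/2$.

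\subsection{Large odd uniformity with \texorpdfstring{$x>1/2$}{x > 1/2}}

Let $k\ge300$ be odd, $1/2<x<1$ and $\beta<F_k(\alpha)$. Now $G_k(\alpha)$ equals its second term, so $\Delta>\beta-x$, and also $\Delta>0$. As $F_k(\alpha)>1-2/k$, we may increase $\beta$ so that $b\le2/k$. If $x>\beta$, we decrease $\alpha$ until $x=\beta$. Thus we may assume that $1/2<x\le\beta$ and $\Delta>\beta-x$.

Take a tight barrier, scaled as in Section~\ref{sec:basic}. Since $g\le1$, inequality~\eqref{eq:S} gives
\begin{equation}\label{eq:budget}
(a-2)(\rho-1)+\int e<xg+bt.
\end{equation}
Comparing this with~\eqref{eq:excess} shows that $t>0$.

\begin{claim}
$t\ge g$.
\end{claim}
\begin{proof}
Suppose that $t<g$. Then $|\theta|<\sigma_1^-+\sigma_2^+$ by~\eqref{eq:sigma}, so we may assume that $\theta_1<\sigma_1^-$. Let $L$ be the box of $\sigma^-$. Let $L':=\{y:y_2<\theta_2\}$ if $\theta_2\ge\sigma_2^+$, and let $L'$ be the box of $\sigma^+$ otherwise. Both sets are light, and $L'$ contains the box of $\sigma^+$. Therefore $\varphi:=e+g(1_L+1_{L'}-1)$ is non-negative and $\int\varphi\le\int e-xg$.

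Consider a point with $y_1=\theta_1$. If $y\notin L$, then $y_2\ge\sigma_2^-$, so $e(y)\ge\theta_1+g\ge t+g$. If $y\in L$, then either $y\ge\theta$ and $e(y)\ge t$, or $y\in L'$. In all cases $\varphi(y)\ge t$. By tightness these points have mass at least $b$. So $\int e\ge xg+bt$, contradicting~\eqref{eq:budget}.
\end{proof}

Now let $J:=\{y:y\ge\theta\}$, $j:=m(J)\ge x$ and $\varphi:=e-t1_J\ge0$. We can rewrite~\eqref{eq:budget} as
\[
(a-2)(\rho-1)+x(t-g)+t(j-x)+\int\varphi<bt,
\]
where all four terms on the left are non-negative. With $\zeta:=4t/k$, this gives
\begin{equation}\label{eq:small}
K(\rho-1)\le2\zeta,\qquad t-g\le\zeta,\qquad j\le1,\qquad\int\varphi<bt\le x\zeta.
\end{equation}

The set $\{y:y_2\ge\theta_2,\ \varphi(y)\le\zeta\}$ has mass greater than $a-x=k-a$, so it is heavy. Its points satisfy $y\le(\theta_1+\zeta,\rho+\zeta)$. Indeed, outside $J$ they have $y_1<\theta_1$ and $|y|\le\rho+\zeta$, and in $J$ they have $|y|\le\rho+t+\zeta\le|\theta|+\zeta$. Hence a gap with $\sigma_2>\rho+\zeta$ has $\sigma_1\le\theta_1+\zeta$, and the same holds with the colours exchanged.

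If $|\sigma|\ge2\rho+g-t/4$, then some coordinate of $\sigma$ exceeds $\rho+\zeta$, so $\sigma_1\le\theta_1+\zeta$ or $\sigma_2\le\theta_2+\zeta$. Using $2\rho-\theta_2=\theta_1+1-t$, we conclude that
\begin{equation}\label{eq:forbid}
\text{no gap with $|\sigma|\ge2\rho+g-t/4$ has }\ \theta_1+\zeta<\sigma_1<\theta_1+1-t/3.
\end{equation}
In the same way,~\eqref{eq:sigma} gives $\sigma_1^-\le\theta_1+\zeta$ and $\sigma_2^+\le\theta_2+\zeta$, and so $\sigma_1^+\ge\theta_1+1-2\zeta$. Since $\sigma_1^+-\sigma_1^-=P_1-Q_1\le1$, it follows that
\[
\sigma_1^-\ge\theta_1-2\zeta,\qquad P_1\ge1-3\zeta,\qquad Q_1\le3\zeta.
\]

By symmetry, we may assume that $i\le h$. Let $\psi(y):=y_1+10e(y)/t$. Let $A$ minimise $\psi$ among the points of $X$ with $y_1\ge\theta_1$, let $B$ minimise $\psi$ on $X$, and put $\Psi:=\psi(A)+\psi(B)$. Start from the tuple defining $\sigma^-$. If $\psi(A)<P_1$, replace its $i$ copies of $P$ by $A$, one at a time. If $\psi(B)<Q_1$, replace its $K-i$ copies of $Q$ by $B$ in the same way.

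Each replacement increases $\sigma_1$ by some $d\le\max\{1-t,3\zeta\}$, and decreases $|\sigma|$ by at most $td/10+\rho-1$. Suppose that $\sigma_1$ exceeds $\theta_1+\zeta$ at some stage. The first time this happens, $\sigma_1$ has increased by at most $1+3\zeta$ in total. By~\eqref{eq:small}, $|\sigma|$ has then decreased by at most $t/4$, and this contradicts~\eqref{eq:forbid}.

So $\sigma_1\le\theta_1+\zeta$ throughout. In particular no replacement increases $\sigma_1$ by more than $3\zeta$, which gives $\Psi\ge\psi(A)\ge1-6\zeta>0.9$. Since $i\le h$ and $\psi(B)\le\psi(A)$, the final tuple shows that
\[
T_1\le\theta_1+\zeta+h\Psi.
\]

Finally, we integrate $\psi$ over $X\setminus J$. This set has mass $k-j$, of which at least $a-j$ has $y_1\ge\theta_1$. As $k-a\ge a-j$, we obtain from (B3) and~\eqref{eq:small} that
\[
(a-j)\Psi\le\int_{X\setminus J}\psi\le\beta T_1+(b-j)\theta_1+10b\le\beta h\Psi+(1-j)\theta_1+\frac{24}k.
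\]
Since $\theta_1\le\Psi$ and $j\le1$, this gives $(a-\beta h-1)\Psi\le24/k$. But $\beta<1-1/k$ implies $a-\beta h-1\ge\frac x2-\frac1{2k}\ge\frac15$. So $\Psi\le0.4$, a contradiction. This completes the proof of Lemma~\ref{lem:key}.\qed

\section{Barriers with many colours}\label{sec:many}

We begin with the rounding step.

\begin{lemma}\label{lem:round}
In a barrier scaled as in Lemma~\ref{lem:scale}, there is a $K$-tuple whose sum $s$ satisfies $|s|=Ku$ and $T-s\ge(1-u)\one$.
\end{lemma}
\begin{proof}
We may assume that $u>0$. Write $T-\one=\sum_i\lambda_iy^i$, where $|y^i|=u$, $\lambda_i\ge0$ and $\sum_i\lambda_i=K$. We modify the $\lambda_i$ until they are all integers.

At each stage, let $I$ be the set of indices with $\lambda_i\notin\mathbb Z$. Permanently discard every coordinate $c$ with $\sum_{i\in I}(\lceil\lambda_i\rceil-\lambda_i)y^i_c\le u$. If $I\ne\emptyset$, then the number of remaining coordinates is less than $\sum_{i\in I}(\lceil\lambda_i\rceil-\lambda_i)$, which is an integer smaller than $|I|$. So at most $|I|-2$ coordinates remain. We can thus move $(\lambda_i)_{i\in I}$ along a line, keeping $\sum_i\lambda_i$ and the remaining coordinates of $\sum_i\lambda_iy^i$ fixed, until another $\lambda_i$ becomes an integer. A coordinate increases by at most $u$ after being discarded, so the final sum is as required.
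\end{proof}

\begin{lemma}\label{lem:many}
If an $(\alpha,\beta)$-barrier exists, then
\[
\beta\ge\frac{k-2}{k+2r-3}\qquad\text{and}\qquad\beta\ge\min\Big\{\frac{a-1}K,\ \frac ar,\ \frac k{r+3K}\Big\}.
\]
\end{lemma}
\begin{proof}
Scale as in Lemma~\ref{lem:scale}, take $s$ from Lemma~\ref{lem:round}, and put $\sigma:=T-s$ and $I:=\int|y|$. All points have $|y|\ge u$, and by (B1) at least half of the mass has $|y|\ge1-u$. So $I\ge k\max\{u,1/2\}$, while $|T|\le(K+2r)\max\{u,1/2\}$. By (B2) we have $|\theta|\le2I/k$, so (B3) gives $(1-2b/k)I\le\beta|T|$. Therefore $k-2b\le\beta(K+2r)$, which is the first bound.

For the second, Lemma~\ref{lem:zero} allows us to assume that $\theta=0$ before scaling. Then $I\le\beta(r+Ku)$. If $u\ge1$, this gives $\beta\ge k/(r+K)$, so let $u<1$.

Partition the points outside the box of $\sigma$ into sets $O_c\subseteq\{y:y_c\ge\sigma_c\}$. Put $d_c:=\min\{1-u,(1-\sigma_c)^+\}$, so that points of $O_c$ have $|y|\ge1-d_c\ge u$. We have $d_c\le1-u\le\sigma_c$, and $d_c\le s_c$ because $T_c\ge1$. By (B3), $m(O_c)\sigma_c\le\beta(\sigma_c+s_c)$, and hence $m(O_c)d_c\le2\beta s_c$. Therefore
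\[
\beta(r+Ku)\ge I\ge ku+\sum_cm(O_c)(1-u-d_c)\ge ku+a(1-u)-2\beta Ku.
\]
This says that $(1-u)(\beta r-a)+u(\beta(r+3K)-k)\ge0$, and the bound follows.
\end{proof}

The next lemma deals with the finitely many pairs $(k,r)$ in Corollary~\ref{cor:mu} that our explicit bounds do not cover.

\begin{lemma}\label{lem:limit}
Let $r\ge3$ and $C>0$. There is $\beta>1/r$ such that no $(1/2,\beta)$-weighting is supported in $[-C,C]^r$.
\end{lemma}
\begin{proof}
Otherwise, take a weak limit $\nu$ of such weightings as $\beta\to1/r$. Every point in the support of $\nu$ is a limit of points in their supports, and $U$ is closed. So $\nu$ is a $(1/2,1/r)$-weighting.

Let $u$ be the minimum of $|y|$ on the support. Using $K$ copies of a minimiser, we get $1/k\ge\int|y|\,d\nu\ge u/2+(1-Ku)/2$, and so $u\ge1/k$. Thus $|y|=1/k$ on the support, and every coordinate has mean $1/(rk)$. It follows that a sum of $k$ points lies in $U$ only if it is a standard basis vector. In particular, for every $c$ and every sum $s$ of $K$ points, at least half of the mass has $y_c\in\{-s_c,1-s_c\}$.

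Fix $c$, and let $-p$ and $q$ be the minimum and maximum of $y_c$. Then $q>0$ and $p>-1/k$. Taking $s_c=-Kp$ shows that $q\ge Kp$, and hence $-Kq<-p$. Taking $s_c=Kq$ then shows that at least half of the mass has $y_c=1-Kq$. This implies $q\le(1+p)/K<1+Kp$. So at least half of the mass has $y_c=Kp$, and $p\ge0$.

If $Kp\ne1-Kq$, then $\{Kp,1-Kq\}=\{-p,q\}$ and each of these values has mass $1/2$. In both of the possible cases the mean is $1/(2k)$, contradicting $r\ge3$. So $p+q=1/K$.

Now take $s_c=q-(K-1)p=1/K-Kp$. If $1-s_c\le q$, then $K=2$, $p=0$ and $q=1/2$, and the mean is at least $1/4$, which is impossible. Therefore $-s_c\ge-p$. Together with $q\ge Kp$, this gives $q=Kp=1/k$.

We have shown that every coordinate is at least $-1/(kK)$ on the support, and equals $1/k$ on at least half of the mass. Since $r\ge3$, some point $z$ of the support has two coordinates equal to $1/k$. Then $Kz+y$ has two positive coordinates for every $y$ in the support, so it never lies in $U$. This is a contradiction.
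\end{proof}

\section{Finding a barrier}\label{sec:transfer}

In this section, fix $k,r,\alpha$ and write $f:=f_{k,r}(\alpha)$.

\begin{lemma}\label{lem:fractional}
Let $1/N\ll\gamma\ll\alpha-1/2,1/k,1/r$. There is an $r$-edge-coloured $N$-vertex $k$-graph $H$ with $\delta(H)\ge(\alpha-\gamma)N$ in which every perfect fractional matching gives each colour weight less than $(f+2\gamma)N/k$.
\end{lemma}
\begin{proof}
Suppose not, and choose further constants with
\[
1/n\ll1/L,\eta\ll d\ll1/N\ll\xi\ll\mu\ll\gamma\ll\eps\ll\alpha-1/2,1/k,1/r.
\]
Let $G$ be any $r$-edge-coloured $n$-vertex $k$-graph with $\delta(G)\ge\alpha n$. We will find a tight Hamilton cycle with $(f+\gamma)n$ edges of one colour, contradicting the definition of $f$.

Take $P_0$ from Lemma~\ref{lem:RRS}(iii). A random choice gives a set $W$ of $\lfloor\xi n/2\rfloor$ vertices outside $P_0$ in which every $(k-1)$-set has at least $(1/2+2\eps)|W|$ neighbours. Let $G':=G-V(P_0)-W$ and $n':=|V(G')|$, so that $\delta(G')\ge(\alpha-\gamma/2)n'$.

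Apply Lemma~\ref{lem:reg} to $G'$. Call an edge \emph{typical} if it lies across a regular $k$-set of parts in which its colour has density at least $d$. Only $O_{k,r}(dn^k)$ edges are not typical. By Hoeffding's inequality and a union bound, at least half of the $N$-sets $S\subseteq V(G')$ span only typical edges and satisfy $\delta(G'[S])\ge(\alpha-\gamma)N$. Hence there are a colour $c$ and a family $\mathcal F$ of such sets, comprising at least a $1/(2r)$-fraction of all $N$-sets, such that each $S\in\mathcal F$ has a perfect fractional matching giving colour $c$ weight at least $(f+2\gamma)N/k$.

Let $\wx$ be $n'/N$ times the average of these matchings. It has total weight $n'/k$, of which at least $(f+2\gamma)n'/k$ is on colour $c$. Let $Z$ be the set of vertices whose edges have total weight greater than $1$. For a uniformly random $N$-set $S$, the variance of $|S\cap Z|/N$ is at most $1/(4N)$. By the Cauchy--Schwarz inequality, the total excess weight at the vertices of $Z$ is
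\[
n'\cdot\mathbb E\left[\frac{|S\cap Z|}N-\frac{|Z|}{n'}\ \Big|\ S\in\mathcal F\right]\le n'\sqrt{r/N}.
\]
So after removing at most this much weight from $\wx$, the weight at every vertex is at most $1$.

For each $k$-set $Y$ of parts and each colour $c'$, let $\wx(Y,c')$ be the total weight of the edges of colour $c'$ across $Y$. Greedily choose $\lfloor(1-\eta)\wx(Y,c')/L\rfloor$ complete $k$-partite $k$-graphs of colour $c'$ across $Y$, each with parts of size $L$, keeping all chosen graphs vertex-disjoint. At least an $\eta$-fraction of every part remains unused throughout, so this is possible by regularity and Lemma~\ref{lem:erdos}.

Each chosen graph has a spanning tight path, with $kL-k+1$ edges. These paths cover all but $\xi n/2$ vertices of $G'$, and they contain at least $(f+2\gamma)n'-\xi n\ge(f+\gamma)n$ edges of colour $c$. There are at most $n/L$ of them, so Lemma~\ref{lem:RRS}(ii) lets us join them and $P_0$ into a tight cycle using at most $\eps|W|/2$ vertices of $W$. At most $\xi n$ vertices are left over, and $P_0$ absorbs them.
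\end{proof}

\begin{lemma}\label{lem:transfer}
If $1/2<\alpha'<\alpha$ and $f<\beta<1$, then there is a finitely supported $(\alpha',\beta)$-weighting in $[-2k^2,2k^2]^r$. In particular, there is an $(\alpha',\beta)$-barrier.
\end{lemma}
\begin{proof}
Take $H$ from Lemma~\ref{lem:fractional} with $\gamma\ll\alpha-\alpha',\beta-f$. It has a perfect fractional matching by Lemma~\ref{lem:RRS}(i). By duality, for each colour $c$ there is $w_c\colon V(H)\to\RR$ such that every edge has weight at least $0$, every edge of colour $c$ has weight at least $1$, and the total weight is less than $(f+2\gamma)N/k\le N/3$.

Let $-M$ be the sum of the $K$ smallest values of $w_c$. If $M>0$, then at least $N/2$ vertices have weight at least $M$, and all but $K$ vertices have weight at least $-M/2$. The total weight is then at least $MN/6$, so $M\le2$. The bound on the total weight now also shows that each of the $K$ smallest values is at most $1$. Hence all weights are at least $-k$. We may therefore lower every weight above $k^2$ to $k^2$ without affecting the conditions on the edges.

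Round all weights up to multiples of $\gamma/k$. Delete every vertex whose vector $(w_1(v),\dots,w_r(v))$ occurs fewer than $k$ times; the number of these is bounded independently of $N$. Let $\nu$ be the distribution of the vector of a uniformly random remaining vertex. Every $K$-tuple from its support is realised by $K$ distinct vertices, which have at least $\alpha'N$ remaining neighbours. Moreover, $k\int y_c\,d\nu\le f+4\gamma\le\beta$. So $\nu$ is the required weighting, and Lemma~\ref{lem:convert} gives the barrier.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

The upper bounds come from blowing up suitable barriers. Given $(m,T,\theta)$, call a $k$-tuple \emph{allowed} if its sum $s$ satisfies $s\ge\theta$ and $s\not<T$.

\begin{lemma}\label{lem:blowup}
Suppose that $(m,T,\theta)$ satisfies {\rm(B3)}, and that for every $K$-tuple the points which do not complete it to an allowed tuple form a light set. Then $f_{k,r}(\alpha)\le\beta$.
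\end{lemma}
\begin{proof}
Let $C$ be a large constant. Take $\lfloor m(y)(n-C)/k\rfloor$ vertices labelled $y$ for each $y\in X$, and label the remaining $O(1)$ of the $n$ vertices by $T$. Let the edges be the $k$-sets whose labels form an allowed tuple, and give an edge with label sum $s$ a colour $c$ with $s_c\ge T_c$. Every $k$-set containing a vertex labelled $T$ is an edge, so the minimum $(k-1)$-degree is at least $\alpha(n-C)+C-|X|-k\ge\alpha n$.

Suppose that a tight Hamilton cycle has $n_c$ edges of colour $c$. Summing the labels over its edges gives $n_cT_c+(n-n_c)\theta_c\le n\int y_c+O(1)$. By (B3), $n_c\le\beta n+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $f_{k,2}(\alpha)<\beta<1$, then Lemma~\ref{lem:transfer} gives an $(\alpha',\beta)$-barrier for every $\alpha'\in(1/2,\alpha)$. The lower bounds follow from Lemma~\ref{lem:key} by letting $\alpha'\to\alpha$. At $\alpha=\frac12+\frac1{2k}$ with $k\ge4$, we use the last part of that lemma.

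For the upper bound, let $\beta:=F_k(\alpha)$. We use the row of the following table that corresponds to a term attaining the minimum in the definition of $F_k$. Here $q:=\lfloor k/2\rfloor+1$ and $p:=\min\{k-a,\beta q\}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cccc}
\text{term}&T&\theta&m(1,0)&m(0,1)&m(1,1)&m(0,2)\\\hline
1&(q,q)&(1,1)&k-a&k-a&2a-k&0\\
2&(q,q+1)&(0,1)&p&k-a&\beta q-p&a-\beta q\\
3&(k,1)&(1,0)&k-\beta&\min\{\beta,k-a\}&(\beta-k+a)^+&0\\
4&(k,1)&(0,0)&k\beta&\beta&0&0
\end{array}
\]
In the second row $k$ is odd, and $\beta q\le k/2<a$ because $\beta\le k/(k+1)$. So all masses are non-negative.

We check (B3). In the first row, $\int y_c=a=\beta(q-1)+1$. In the second, $\int y_1=\beta q$, and $\int y_2=k+a-\beta q-p\le\beta q+1$ by the definition of $G_k$. In the third, $\int y_1=\max\{k-\beta,a\}\le K\beta+1$ and $\int y_2=\beta$. The fourth row is immediate.

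A tuple that is not allowed consists of copies of $(1,0)$ and $(0,1)$ only. The number of copies of $(1,0)$ in it lies in $\{0,k/2,k\}$ for the first row, lies in $\{q-1,k\}$ for the second, and is $0$ for the third. In the fourth row all tuples are allowed. No row has two consecutive such numbers. So each $K$-tuple excludes at most one point, and this point has mass at most $k-a$. Now Lemma~\ref{lem:blowup} gives $f_{k,2}(\alpha)\le\beta$.
\end{proof}

The first row for $k=3$ is a perturbation of an example in~\cite[Section~8]{GGS}, and the fourth is the extremal colouring for~\cite{AFL}. The third row and the construction in the next proof are hypergraph versions of constructions in~\cite{BCL}. Omitting intersection sizes to control the colours is also the idea behind the examples in~\cite{DTY}.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Lemmas~\ref{lem:transfer} and~\ref{lem:many} show, as above, that $f_{k,r}(\alpha)$ satisfies both bounds of Lemma~\ref{lem:many}. Suppose that $r\ge3K\alpha/(1-\alpha)$. Then $a/r\le k/(r+3K)$. Also $a/r\le(a-1)/K$, since $r\ge3K$ and $a\ge3/2$. Hence $f_{k,r}(\alpha)\ge a/r$.

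For the upper bound, apply Lemma~\ref{lem:blowup} with $T=\one$ and $\theta=0$, placing mass $k-a$ at the origin and mass $a/r$ at each standard basis vector.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
The statements for $(3,2)$ and $(4,2)$ are cases of Theorem~\ref{thm:two}. For $k\ge5$ and $r=2$, that theorem gives $f_{k,2}(\alpha)\ge1-2/k\ge3/5$. For $k\ge5$ and $r\ge3$, Theorem~\ref{thm:many} gives $rf_{k,r}(\alpha)\ge9/8$. For $k\le4$ and $r\ge10$, it gives $rf_{k,r}(\alpha)\ge3/2$ when $\alpha$ is close to $1/2$, and hence for all $\alpha$ by monotonicity. Finitely many pairs remain, all with $r\ge3$. For each of them, Lemmas~\ref{lem:limit} and~\ref{lem:transfer} give $\inf_\alpha f_{k,r}(\alpha)>1/r$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We finish with the questions that our arguments leave open.

\begin{itemize}
\item We have not determined $f_{k,2}(\alpha)$ for odd $5\le k<300$ and $\alpha<\frac12+\frac1{2k}$. We conjecture that it equals $F_k(\alpha)$ there too. The constant $300$ has not been optimised, but the estimates in the last two parts of Section~\ref{sec:key} seem too wasteful to reach $k=5$.

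\item For $3\le r<3(k-1)\frac\alpha{1-\alpha}$ we only have bounds. Already $f_{3,3}$ would be interesting to determine, as would the least $r$ for which $f_{k,r}(\alpha)=k\alpha/r$.

\item Our constant $\mu_0$ is not explicit, because finitely many pairs $(k,r)$ are handled by compactness. What is its optimal value?

\item Outside the two exceptional cases, the discrepancy stays bounded away from zero as $\eps\to0$. Does it remain linear in $n$ at the exact minimum degree threshold for tight Hamilton cycles?
\end{itemize}

\end{document}
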